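\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathrm E}
\newcommand{\KK}{\mathrm K}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\sn}{\smallskip\noindent}
\newcommand{\mn}{\medskip\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Passing discs, elasticae and time-optimal motion planning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the minimum makespan problem for two discs in the plane without obstacles. The least time needed to go between two placements is given by an explicit formula. Unless one disc can travel straight at full speed, there are exactly one or two fastest motions, and each disc follows a segment, an arc of a non-inflectional Euler elastica and another segment. The formula extends to two convex robots of any shapes, speeds and convex costs.
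\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two discs of radius $1$ slide in the plane. Their centers $A(t)$ and $B(t)$ have speed at most $1$. The discs may touch but not overlap, so $|A-B|\ge 2$ at all times. Such a pair of Lipschitz curves is a \emph{motion}, and its duration is its \emph{makespan}. (Only the sum of the radii matters, so discs of other sizes reduce to this case by scaling.)

\emph{What is the fastest motion from a placement $(A_0,B_0)$ to a placement $(A_1,B_1)$?}

This is the smallest nontrivial case of time-optimal coordinated motion planning. Demaine, Fekete, Keldenich, Meijer and Scheffer \cite{DFKMS} show its difficulty with the instance in which $A$ goes from $(-2,0)$ to $(2,0)$, while $B$ starts and ends at the origin. Their best motion, tuned numerically, has makespan $4.16\ldots$. To our knowledge, neither the optimal time nor the optimal trajectories were known, even in this instance.

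Write $T$ for the least makespan and put
$$
m=\frac{A+B}2,\quad r=\frac{A-B}2,\quad d=m_1-m_0,\quad L=\max\{|A_1-A_0|,|B_1-B_0|\}.
$$
The subscripts $0,1$ denote initial and final values. The discs avoid each other exactly when $r$ avoids the open unit disc. Clearly $T\ge L$. If the segment $[r_0,r_1]$ avoids the open unit disc, then moving both centers with constant velocities gives $T=L$. Otherwise we call the data \emph{blocked}. In that case two taut \emph{strings} $\sigma_+$ and $\sigma_-$ lead from $r_0$ to $r_1$, counterclockwise and clockwise around the unit disc. Each consists of a tangent segment, a circular arc of positive length, and another tangent segment. The segments may have length zero. See Figure~\ref{fig:strings}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!20] (0,0) circle (1);
\draw[dashed] (-2,0)--(20:2);
\draw[thick] (-2,0)--(120:1) arc (120:80:1)--(20:2);
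\draw[thick] (-2,0)--(240:1) arc (240:320:1)--(20:2);
\fill (-2,0) circle (1.3pt) node[left]{$r_0$};
\fill (20:2) circle (1.3pt) node[right]{$r_1$};
\node at (-0.2,1.25){$\sigma_-$};
\node at (0.2,-1.25){$\sigma_+$};
\end{tikzpicture}
\caption{The two strings of a blocked instance.}
\label{fig:strings}
\end{figure}

\begin{theorem}\label{thm:time}
For blocked data, $T=\min\{T_+,T_-\}$, where
\begin{equation}\label{eq:main}
T_\pm=\max_{p\in\R^2,\ |p|\le1}\left(p\cdot d+\int_{\sigma_\pm}\sqrt{1-(p\cdot\nu)^2}\,ds\right),
\end{equation}
and $s$ and $\nu$ are the arc length and unit normal of $\sigma_\pm$.
\end{theorem}

The function being maximized is concave in $p$. Its integral consists of two square roots and an incomplete elliptic integral of the second kind. For the instance of \cite{DFKMS} the theorem gives
$$
T=2\max_{0\le k\le1}\big(k+\EE(k)\big)\approx4.1567,
$$
where $\EE$ is the complete elliptic integral of the second kind. The maximizing vector $p$ also determines the motion.

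\begin{theorem}\label{thm:shape}
Suppose the data are blocked.
\begin{enumerate}
\item If $T>L$, there is exactly one fastest motion for each sign with $T_\pm=T$, and there are no others. Both discs move at full speed along $C^1$ curves. Each curve consists of a segment, an arc of a non-inflectional elastica of width $2$, and a segment. The segments may have length zero, and the discs touch exactly along the two arcs. The two elasticae are congruent, and are circles if and only if $d=0$.
\item If $T=L$, there is a fastest motion in which one disc travels straight at full speed. The other follows at most three segments and one arc of an Euler soliton of width $2$.
\end{enumerate}
\end{theorem}

In particular, if $T>L$ and $d\neq0$, no fastest motion is made of finitely many segments and circular arcs. Section~\ref{sec:shape} gives an elementary test that decides between the two cases. Section~\ref{sec:stretch} derives the sharp bounds $T\le\frac\pi2L$ and $T\le L+2$.

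The formula does not depend on roundness or on equal speeds. Let the robots be translates $A+\mathcal A$ and $B+\mathcal B$ of compact convex sets with interior. They avoid each other when $r\notin\inter O$, where $O=\{(y-x)/2: x\in\mathcal A,\ y\in\mathcal B\}$. The data are blocked if $[r_0,r_1]$ meets $\inter O$, and the strings now go around $O$. We drop the speed limit and give a motion the \emph{cost} $\int F(\dot m,\dot r)\,dt$. Here $F:\R^2\times\R^2\to\R$ is any convex, positively homogeneous function that is positive away from $0$. Set
$$
P=\{p: p\cdot w\le F(w,0)\text{ for all }w\},\qquad N^F_p(v)=\inf_{w\in\R^2}\big(F(w,v)-p\cdot w\big).
$$

\begin{theorem}\label{thm:general}
For blocked data the least cost is attained. It equals
$$
\min\{C_+(F),C_-(F)\},\qquad\text{where }\ C_\pm(F)=\max_{p\in P}\left(p\cdot d+\int_{\sigma_\pm}N^F_p(\tau)\,ds\right)
$$
and $\tau$ is the unit tangent of $\sigma_\pm$.
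\end{theorem}

With $F=\max\{|w+v|/\alpha,|w-v|/\beta\}$ this is the least makespan for top speeds $\alpha$ and $\beta$. With $F=|w+v|+|w-v|$ it is the least total length. The theorem also yields all attainable pairs of lengths of the two trajectories (Corollary~\ref{cor:pareto}).

\sn{\bf About the proofs.} The starting point is the \emph{flip} used by Ardentov, Bor, Le Donne, Montgomery and Sachkov \cite{ABLMS}. Turning a bicycle half a turn about its back wheel preserves the length of the front track. They use this to show that an Euler soliton, being the flip of a line, is globally minimizing. We regard the two discs as a front wheel and its flip, with the back wheel at the point of contact. One bike path then runs both discs at full speed, and its length is the makespan. Their line and soliton become case (2) of Theorem~\ref{thm:shape}, and their wide elasticae become case (1).

To prove that these motions beat all others, we use a family of inequalities whose equality case is the flip relation between $\dot A$ and $\dot B$ (Lemma~\ref{lem:ineq}). Each inequality bounds the makespan by the length of the curve $r$ in an auxiliary seminorm. A taut string is short for all of these at once (Lemma~\ref{lem:string}), which leaves only the choice of $p$.

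\sn{\bf Comparison with earlier work.} Kirkpatrick and Liu \cite{KL1} found the motions of two discs that minimize the \emph{sum} of the two lengths. These can be taken to consist of segments and circular arcs. Squares were treated in \cite{EHRSS}, and centrally symmetric convex robots in \cite{KL2}. Those results do not address the makespan. Theorem~\ref{thm:general} covers both objectives and needs no symmetry.

The closest work on time is that of Chen and Ierardi \cite{CI}, on the fastest motions of a rigid rod whose ends have bounded speed. While our discs touch they form such a rod, and we claim no novelty for the contact phase in isolation. Its differential equations are also the bicycle geodesic equations of \cite{ABLMS}. What is new is the solution of the problem in which the distance may vary: when contact begins and ends, which elastica occurs, the optimal time, and uniqueness.

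That a taut string is shortest in its homotopy class for every convex distance function is known in the polygonal setting \cite{HS}. We prove the version we need. The convex duality in the appendix is standard.

\section{Wider context}

The coordination of discs goes back to Schwartz and Sharir \cite{SS}, who studied whether a motion exists. Optimal motions are much less understood, and the case of two robots opens the problem list of Abrahamsen and Halperin \cite{AH}. Among obstacles, minimizing the makespan is NP-hard already for two squares in a rectilinear environment \cite{ABHSS}. For many robots, \cite{DFKMS} studies the \emph{stretch} $T/L$. Section~\ref{sec:stretch} determines its exact worst case for two discs.

An older relative is Ulam's problem of moving a segment so that its ends travel the least total distance \cite{U}. The solution by Icking, Rote, Welzl and Yap \cite{IRWY} uses Cauchy's perimeter formula, as does \cite{KL1}. That formula measures each trajectory separately. The makespan depends on how the two are synchronized, and Section~\ref{sec:length} shows that it can exceed the lengths that suffice for both.

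\section{Concepts needed for the proofs}

\subsection{Elasticae and the flip}\label{sec:flip}

A unit speed curve is an \emph{elastica} if its curvature satisfies $\ddot\kappa+\frac12\kappa^3+b\kappa=0$ for a constant $b$. We need the following family, with parameter $0\le k\le1$:
\begin{equation}\label{eq:elastica}
\ddot\kappa+\tfrac12\kappa^3-\tfrac12(1+k^2)\kappa=0,\qquad 4\dot\kappa^2+(\kappa^2+k^2-1)^2=4k^2\kappa^2 .
\end{equation}
For each $k$, the solutions with $\kappa>0$ describe a single curve, up to congruence. For $k=0$ it is the unit circle. For $0<k<1$ it is a non-inflectional elastica whose curvature oscillates between $1-k$ and $1+k$. For $k=1$ it is the \emph{Euler soliton}, $\kappa=2\operatorname{sech}t$. The narrowest strip containing any of these curves has width $2$; see \cite[Section 4]{ABLMS}.

A \emph{bike path} is a curve $(m,r)$ with $|r|=1$ and $\dot m$ parallel to $r$. Its back wheel is at $m$ and its front wheel at $A=m+r$. The flip replaces $r$ by $-r$, moving the front wheel to $B=m-r$. Now
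$$
|\dot A|^2-|\dot B|^2=4\,\dot m\cdot\dot r ,
$$
and the right side vanishes on a bike path, since $\dot r\perp r$. This is the length preservation of \cite{ABLMS}; see also \cite{Tab}. The condition $\dot m\perp\dot r$ still makes sense when the discs are apart. It says that $\dot A$ and $\dot B$ are mirror images in the normal to the curve $r$.

\subsection{An inequality for the larger speed}

For $|p|\le1$ define
$$
N_p(v)=\sqrt{|v|^2-\det(p,v)^2}.
$$
This is a seminorm, and a Euclidean norm if $|p|<1$. If $\tau,\nu$ are orthonormal, then $N_p(\tau)=\sqrt{1-(p\cdot\nu)^2}$.

\begin{lemma}\label{lem:ineq}
For $|p|\le1$ and all $w,v\in\R^2$,
$$
p\cdot w+N_p(v)\le\max\{|w+v|,|w-v|\}.
$$
Suppose $|p|<1$ and both sides equal $1$. Then $v\ne0$, and with $\tau=v/|v|$ and $\nu$ a unit normal to $\tau$,
$$
w=(p\cdot\nu)\,\nu,\qquad v=N_p(\tau)\,\tau .
$$
\end{lemma}

\begin{proof}
If $v=0$ the inequality reads $p\cdot w\le|w|$. Both sides cannot equal $1$ when $|p|<1$. If $v\ne0$, write $v=\rho\tau$ with $\rho>0$, $w=u\nu+z\tau$ and $n=N_p(\tau)$. Then $|p\cdot\tau|\le n$, and $(p\cdot\nu,n)$ is a unit vector. Hence
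$$
p\cdot w+N_p(v)\le(p\cdot\nu)u+n(|z|+\rho)\le\sqrt{u^2+(|z|+\rho)^2},
$$
and the last expression is $\max|w\pm v|$. If $|p|<1$ then $|p\cdot\tau|<n$, so equality in the first step forces $z=0$. Equality in the second, with value $1$, then forces $(u,\rho)=(p\cdot\nu,n)$.
\end{proof}

\subsection{Taut strings}

Here $O$ is any compact convex set, $r_0,r_1\notin\inter O$, and $[r_0,r_1]$ meets $\inter O$ at some point $o$. Let $H$ be the convex hull of $O\cup\{r_0,r_1\}$.

Choose a nonzero linear function $f$ with $f(r_0)\ge\max_Of$. Then $f(o)<f(r_0)$, hence $f(r_1)<f(r_0)$, so $r_0\in\partial H$. Likewise $r_1\in\partial H$. The \emph{strings} $\sigma_\pm$ are the counterclockwise and clockwise arcs of $\partial H$ from $r_0$ to $r_1$. The open chord $(r_0,r_1)$ is interior to $H$, so each point of $\partial H\setminus O$ lies on a segment joining $r_0$ or $r_1$ to $O$. Thus each string consists of a segment, an arc $\sigma_\pm\cap O$ of $\partial O$, and a segment. Any of these may be a single point.

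Call $N:\R^2\to\R$ \emph{sublinear} if it is convex and positively homogeneous. For a Lipschitz path $r$ put $\ell_N(r)=\int N(\dot r)\,dt$. By Jensen's inequality, replacing a piece of a path by its chord does not increase $\ell_N$.

\begin{lemma}\label{lem:string}
Let $r$ be a Lipschitz path from $r_0$ to $r_1$ that avoids $\inter O$. There is one string $\sigma\in\{\sigma_+,\sigma_-\}$ such that:
\begin{enumerate}
\item $\ell_N(r)\ge\ell_N(\sigma)$ for every sublinear $N$;
\item if equality holds for some Euclidean norm $N$, then $r$ runs monotonically along $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a supporting closed half-plane of $H$. If the path leaves $U$, replace the piece between its first exit and its last return by the chord. We call this a \emph{cut}. The chord lies in $\partial U$, so the new path still avoids $\inter O$. It lies in $U$, and in every half-plane that contained the old path. No $\ell_N$ has increased.

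Take a finite set $S\subset\partial H\cap O$ containing the ends of both arcs $\sigma_\pm\cap O$. For each $x\in S$, cut along a supporting half-plane $U_x$ of $H$ at $x$. The resulting path can meet the ray from $o$ through $x$ only at $x$. Indeed, the points of that ray before $x$ lie in $\inter O$, and those beyond $x$ lie outside $U_x$.

Use polar coordinates about $o$ in which $r_0$ has angle $0$. Along the resulting path, the continuous polar angle ends at an odd multiple of $\pi$. Suppose this multiple is positive. The angle then takes all values in $[0,\pi]$, and their first hitting times are increasing. So the path visits the points of $S\cap\sigma_+$ in order. Consequently $\ell_N(r)$ is at least the $N$-length of the polygon from $r_0$ to $r_1$ through these points. If the multiple is negative, the same holds with $\sigma_-$.

Now take an increasing sequence of sets $S$ whose union is dense in $\partial H\cap O$. One sign occurs infinitely often, and its choice does not involve $N$. The $N$-lengths of the corresponding inscribed polygons converge to $\ell_N(\sigma)$. This proves (1).

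To obtain (2) as well, we distinguish two cases. If $r$ leaves $H$, first make one cut along a half-plane that it leaves. This strictly decreases $\ell_N$ for every Euclidean norm. Choose $\sigma$ by applying (1) to the new path. Then equality cannot occur for $r$.

If $r$ stays in $H$, no cuts are needed, and $r$ visits all points of $\sigma\cap O$ in order. At the visit to such a point $x$, the parts of $r$ before and after are at least as long as the parts of $\sigma$ before and after $x$. If the total lengths agree, both comparisons are equalities. So $r$ and $\sigma$, parametrized by $N$-arc length, agree at the parameter values of $\sigma\cap O$. They also agree on the two end segments, since shortest paths for a Euclidean norm are straight.
\end{proof}

\section{The proof of Theorem \ref{thm:time}}

For a unit speed curve $\sigma$ from $r_0$ to $r_1$, with unit tangent $\tau$ and unit normal $\nu$, put
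$$
G_\sigma(p)=p\cdot d+\int_\sigma\sqrt{1-(p\cdot\nu)^2}\,ds,\qquad T_\sigma=\max_{|p|\le1}G_\sigma(p).
$$

\subsection{No motion is faster}

Consider a motion of makespan $T'$, and let $\sigma$ be the string given by Lemma~\ref{lem:string} for its curve $r$. Apply Lemma~\ref{lem:ineq} with $w=\dot m$ and $v=\dot r$. For every $|p|\le1$,
\begin{equation}\label{eq:lower}
T'\ \ge\int\max\{|\dot A|,|\dot B|\}\,dt\ \ge\ p\cdot d+\ell_{N_p}(r)\ \ge\ G_\sigma(p).
\end{equation}
The string does not depend on $p$. Hence $T'\ge T_\sigma\ge\min\{T_+,T_-\}$.

\subsection{The bound is attained}

The strings around the unit disc have Lipschitz tangents, so the next proposition completes the proof of Theorem~\ref{thm:time}.

\begin{proposition}\label{prop:motion}
Let $\sigma$ avoid the open unit disc and have Lipschitz tangent. Let $p$ maximize $G_\sigma$, and put $n=\sqrt{1-(p\cdot\nu)^2}$. Then $n>0$ along $\sigma$, and
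\begin{equation}\label{eq:kkt}
d=\int_\sigma\frac{(p\cdot\nu)\,\nu}{n}\,ds+c\,p
\end{equation}
for some $c\ge0$, with $c=0$ if $|p|<1$. Define a motion $M_\sigma$ as follows. First let $r$ run along $\sigma$ with $\dot s=n$ and
\begin{equation}\label{eq:rule}
\dot A=(p\cdot\nu)\,\nu+n\,\tau,\qquad\dot B=(p\cdot\nu)\,\nu-n\,\tau .
\end{equation}
Then move both discs with velocity $p$ for time $c$. This motion joins the given placements and has makespan $T_\sigma$.
\end{proposition}

\begin{proof}
If $|p|<1$, then $n>0$. Suppose $|p|=1$, so that $n=|p\cdot\tau|$, and suppose $n(s_0)=0$. Since $\tau$ is Lipschitz, $n(s)=O(|s-s_0|)$, and so $\int(1-n^2)/n\,ds=\infty$. By monotone convergence,
$$
\frac{d}{d\lambda}G_\sigma(\lambda p)=p\cdot d-\int_\sigma\frac{\lambda(p\cdot\nu)^2}{\sqrt{1-\lambda^2(p\cdot\nu)^2}}\,ds\longrightarrow-\infty\qquad\text{as }\lambda\uparrow1 .
$$
This contradicts the maximality of $p$. Thus $n>0$ in both cases.

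The formula for $G_\sigma$ therefore defines a smooth function in a full neighborhood of $p$. At a maximum over the closed unit disc its gradient is $cp$, with $c\ge0$ and with $c=0$ at an interior point. This is \eqref{eq:kkt}.

The velocities \eqref{eq:rule} are unit vectors, and they give $\dot r=n\tau$ and $\dot m=(p\cdot\nu)\nu$. So $r$ ends at $r_1$, and the displacement of $m$ is the right side of \eqref{eq:kkt}. Finally, take the inner product of \eqref{eq:kkt} with $p$ and use $c|p|^2=c$:
$$
G_\sigma(p)=\int_\sigma\left(\frac{(p\cdot\nu)^2}{n}+n\right)ds+c=\int_\sigma\frac{ds}{n}+c .
$$
This is the duration of $M_\sigma$.
\end{proof}

\section{The proof of Theorem \ref{thm:shape} (with a supplement)}\label{sec:shape}

We return to strings around the unit disc. For each string $\sigma$, fix a maximizer $p$ of $G_\sigma$ and put $k=|p|$. We divide the assertions into four claims.

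\mn{\bf Claim 1} (Segments and elasticae). In $M_\sigma$ both discs move straight while $r$ is on a segment of $\sigma$. While $r$ is on the arc, $(m,r)$ is a bike path, and the curvatures of both trajectories satisfy \eqref{eq:elastica}. If $k<1$, neither curvature vanishes. If $k=1$, one trajectory is a line and the other a soliton.

\mn{\bf Claim 2} (Two regimes). If $k<1$ then $T_\sigma>L$. If $k=1$ then $T_\sigma=L$, and one disc has velocity $p$ throughout $M_\sigma$. Also, $k=0$ if and only if $d=0$.

\mn{\bf Claim 3} (Uniqueness). If $T>L$, the fastest motions are exactly the $M_\sigma$ with $T_\sigma=T$.

\mn{\bf Claim 4} (A test). We have $T=L$ if and only if, for one of the strings and for $X=A_1-A_0$ or $X=B_0-B_1$,
\begin{equation}\label{eq:test}
X\cdot\tau>0\ \text{ along }\sigma\qquad\text{and}\qquad\int_\sigma\frac{ds}{X\cdot\tau}\le1 .
\end{equation}

\medskip
Claims 1--3 give Theorem~\ref{thm:shape}. The trajectories in its case (1) are $C^1$ because $c=0$ and the velocities \eqref{eq:rule} are continuous.

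\subsection{Proof of the first claim}

On a segment, $\tau$ and $\nu$ are constant, and so are the velocities \eqref{eq:rule}. On the arc we may take $\nu=r$. Then $\dot m=(p\cdot r)r$, which is the bike condition.

After an isometry of the plane, the arc runs counterclockwise and $p=(k,0)$. In complex notation $r=e^{i\theta}$ and $\tau=ie^{i\theta}$, with
$$
\dot\theta=n=\sqrt{1-k^2\cos^2\theta},\qquad\dot n=k^2\cos\theta\sin\theta .
$$
Define $\psi\in(0,\pi)$ by $\cos\psi=k\cos\theta$. Then $\sin\psi=n$ and $\dot\psi=k\sin\theta$. Equation \eqref{eq:rule} becomes $\dot A=e^{i(\theta+\psi)}$ and $\dot B=e^{i(\theta-\psi)}$. The curvatures are therefore
$$
\kappa_A=n+k\sin\theta,\qquad\kappa_B=n-k\sin\theta,\qquad\text{with}\quad\kappa_A\kappa_B=1-k^2 .
$$
For $\kappa=\kappa_A$ we get
$$
\dot\kappa=k\kappa\cos\theta,\qquad\kappa^2+k^2-1=\kappa(\kappa_A-\kappa_B)=2k\kappa\sin\theta .
$$
Squaring and adding gives the second equation of \eqref{eq:elastica}. Differentiating once more gives the first:
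$$
\ddot\kappa=\kappa\,(k^2\cos^2\theta-kn\sin\theta)=\tfrac12\kappa\,(1+k^2-\kappa^2).
$$
Replacing $\theta$ by $\theta+\pi$ gives the same equations for $\kappa_B$.

If $k<1$, the two curvatures have positive sum and product, so both are positive. If $k=1$, then $n=|\sin\theta|>0$ on the arc. One curvature then vanishes identically, and the other equals $2n>0$. \qed

\subsection{Proof of the second claim}

Let $k<1$. Both trajectories have length $T_\sigma$. Neither is straight, by Claim 1, since the arc has positive length. Hence $T_\sigma>L$.

Let $k=1$. Then $n=|p\cdot\tau|$ never vanishes, so $p\cdot\tau$ has constant sign. By \eqref{eq:rule}, $\dot A=p$ throughout if that sign is positive, and $\dot B=p$ throughout if it is negative. So $T_\sigma\le L$, and equality follows from $T_\sigma\ge T\ge L$.

If $p=0$, then \eqref{eq:kkt} gives $d=0$. If $d=0$, then $p=0$ is the only maximizer, because $p\cdot\nu$ cannot vanish on the whole arc for $p\neq0$. \qed

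\subsection{Proof of the third claim}

Take a fastest motion, and let $\sigma$ be its string from Lemma~\ref{lem:string}. By \eqref{eq:lower} and Theorem~\ref{thm:time}, $T_\sigma=T>L$. Claim 2 gives $|p|<1$, so $N_p$ is a Euclidean norm.

For this $p$ every inequality in \eqref{eq:lower} is an equality. The last one shows, by Lemma~\ref{lem:string}(2), that $r(t)=\sigma(s(t))$ with $s$ Lipschitz and nondecreasing. The first two show that both sides of the inequality in Lemma~\ref{lem:ineq} equal $1$ almost everywhere. Thus $\dot s=n$ and $\dot m=(p\cdot\nu)\nu$ almost everywhere. Since $n$ is a positive continuous function of $s$, these equations determine the motion, and it is $M_\sigma$. Conversely, each $M_\sigma$ with $T_\sigma=T$ is fastest by Proposition~\ref{prop:motion}. \qed

\subsection{Proof of the fourth claim}

Suppose $T=L$ and choose $\sigma$ with $T_\sigma=T$. Then $k=1$ by Claim 2. If $p\cdot\tau>0$, take $X=A_1-A_0=Tp$. If $p\cdot\tau<0$, take $X=B_0-B_1=-Tp$. In either case $X\cdot\tau=Tn$, and \eqref{eq:test} follows from $T=\int ds/n+c$.

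Conversely, suppose \eqref{eq:test} holds for $X=A_1-A_0$. Run \eqref{eq:rule} with $p=X/|X|$. Then $\dot A=p$, and $r$ reaches $r_1$ at time $\int ds/(p\cdot\tau)\le|X|$. Move both discs with velocity $p$ until time $|X|$. Now $A=A_1$ and $r=r_1$, so $T\le|X|\le L$. The other case follows by exchanging the discs. \qed

\section{Loose ends}

\subsection{Changing sides}

Suppose the discs touch at the start and must end in the opposite relative position, so that $|r_0|=1$ and $r_1=-r_0$. Both strings are semicircles. The integral in \eqref{eq:main} is $2\EE(|p|)$, whatever the direction of $p$, where $\EE(k)=\int_0^{\pi/2}\sqrt{1-k^2\sin^2\theta}\,d\theta$. Hence
\begin{equation}\label{eq:swap}
T=\max_{0\le k\le1}\big(|d|\,k+2\EE(k)\big).
\end{equation}
Recall that $\EE'=(\EE-\KK)/k$, where $\KK$ is the complete elliptic integral of the first kind. For $d\ne0$ the maximizer is thus the root in $(0,1)$ of $2(\KK-\EE)=|d|k$.

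The instance of \cite{DFKMS} has $|d|=2$. Its equation is $\KK(k)-\EE(k)=k$, which gives $k\approx0.8379$ and $T\approx4.1567$. It has exactly two fastest motions, mirror images of each other.

\subsection{The price of avoiding a collision}\label{sec:stretch}

\begin{corollary}
For all data, $T\le\frac\pi2L$ and $T\le L+2$. Neither constant can be lowered.
\end{corollary}

\begin{proof}
We may assume the data are blocked. Put $\delta=r_1-r_0$, so that $L^2=\max|d\pm\delta|^2\ge|d|^2+|\delta|^2$. The line through $r_0$ and $r_1$ cuts off a cap of the unit disc that is at most a half-disc. On the side of this cap, the semicircle with diameter $[r_0,r_1]$ avoids the open unit disc. Apply Proposition~\ref{prop:motion} to this semicircle. Since $\EE(k)\le\frac\pi2\sqrt{1-k^2/2}$ by the Cauchy--Schwarz inequality, we obtain
$$
T\le\max_k\big(|d|k+|\delta|\EE(k)\big)\le\sqrt{2|d|^2+\tfrac{\pi^2}4|\delta|^2}\le\tfrac\pi2L .
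$$
For the second bound, let $e$ be the unit normal to the line that points toward the cap. Move $r$ by $e$ with $m$ fixed, then move $(m,r)$ uniformly by $(d,\delta)$, then move $r$ by $-e$. This avoids the open unit disc and takes time $1+L+1$.

For sharpness we use \eqref{eq:swap}. If $d=0$, then $T=\pi$ and $L=2$. If $d\perp r_0$, then $T\ge|d|+2$ and $L=\sqrt{|d|^2+4}$, and we let $|d|\to\infty$.
\end{proof}

\subsection{Time and length}\label{sec:length}
\leavevmode

\mn{\bf Question.} Is $T$ the least possible length of the longer trajectory?

\mn{\bf No.} Let $r=e^{i\theta}$ for $0\le\theta\le\pi$, and let $dm=\cos\theta\,dr$. The two lengths are $\int_0^\pi(1\pm\cos\theta)\,d\theta=\pi$. But $|d|=\pi/2$, so $T>\pi$ by \eqref{eq:swap}. Corollary~\ref{cor:pareto} solves the problem for lengths.

\subsection{Leaving the plane}
\leavevmode

\mn{\bf Question.} Two balls in space have coplanar initial and final centers. Is there always a fastest motion in that plane?

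\mn{\bf No.} Take $|r_0|=1$, $r_1=-r_0$ and $0\ne d\perp r_0$. In space, $r$ can make a half turn about the direction of $d$ while $m$ moves along $d$. This screw motion takes time $\sqrt{\pi^2+|d|^2}$. In \eqref{eq:swap} take $k=|d|/\sqrt{\pi^2+|d|^2}$. Since $2\EE(k)>\pi\sqrt{1-k^2}$, every planar motion is slower.

\subsection{Open questions}

What is the least makespan for two balls in space? Lemma~\ref{lem:string} uses the plane in an essential way, since a shortest path around a ball depends on the norm. And what happens for three discs? A stretch of time in which one disc touches both others suggests two bicycles sharing a front wheel.

\appendix

\section{Proof of Theorem \ref{thm:general} on convex robots}

Let $p\in P$. Subadditivity gives $F(w,v)-p\cdot w\ge F(w,0)-F(0,-v)-p\cdot w\ge-F(0,-v)$. So $N_p^F$ is finite. It is sublinear, being a partial infimum of a sublinear function, and hence it is continuous. By definition $F(w,v)\ge p\cdot w+N_p^F(v)$. Integrating and using Lemma~\ref{lem:string}, we find that each motion has a string $\sigma$, \emph{the same for all $F$}, with
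\begin{equation}\label{eq:genlower}
\int F(\dot m,\dot r)\,dt\ \ge\ p\cdot d+\int_\sigma N_p^F(\tau)\,ds\qquad\text{for all }p\in P .
\end{equation}

Now fix a string $\sigma$. A bounded measurable function $w(s)$ defines a motion along $\sigma$ by $dm/ds=w$. Put
$$
V(x)=\inf\left\{\int_\sigma F(w,\tau)\,ds\ :\ \int_\sigma w\,ds=x\right\}.
$$
This is a finite convex function on $\R^2$, so it has a subgradient $p$ at $d$. Then $V(x)-p\cdot x$ is least at $x=d$, which means that
\begin{equation}\label{eq:dual}
V(d)-p\cdot d=\inf_w\int_\sigma\big(F(w,\tau)-p\cdot w\big)\,ds ,
\end{equation}
with no constraint on $\int w\,ds$. If $p\cdot w_0>F(w_0,0)$ for some $w_0$, large constant multiples of $w_0$ make this infimum $-\infty$. Therefore $p\in P$.

Let $\varepsilon>0$. For each unit vector $\tau_0$, some vector $w$ satisfies $F(w,\tau)-p\cdot w<N_p^F(\tau)+\varepsilon$ for all $\tau$ near $\tau_0$. By compactness, finitely many vectors $w$ suffice for all unit $\tau$. Choosing among them measurably shows that the infimum in \eqref{eq:dual} is $\int_\sigma N^F_p(\tau)\,ds$. So $V(d)=p\cdot d+\int_\sigma N^F_p(\tau)\,ds$. For every other element of $P$, the corresponding expression is at most $V(d)$, by the pointwise inequality above. Thus the maximum defining $C_\pm(F)$ is attained, and
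\begin{equation}\label{eq:V}
V(d)=C_\pm(F)\qquad\text{for }\sigma=\sigma_\pm .
\end{equation}
Together with \eqref{eq:genlower}, this identifies the infimum of the cost.

Finally, a minimizing sequence has bounded Euclidean length in $\R^4$. Parametrize it with constant speed on $[0,1]$ and apply the Arzel\`a--Ascoli theorem. The constraint $r\notin\inter O$ is closed and the cost is lower semicontinuous, so the infimum is attained. \qed

\begin{corollary}\label{cor:pareto}
Put $F_{\lambda,\mu}(w,v)=\lambda|w+v|+\mu|w-v|$. For blocked data, there is a motion whose two trajectories have lengths at most $a$ and $b$ if and only if, for one fixed sign,
$$
\lambda a+\mu b\ge C_\pm(F_{\lambda,\mu})\qquad\text{for all }\lambda,\mu>0 .
$$
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq:genlower}. For sufficiency, let $\Omega$ be the set of pairs $(a',b')$ with $a'\ge\int|w+\tau|\,ds$ and $b'\ge\int|w-\tau|\,ds$ for some $w$ on $\sigma_\pm$ with $\int w\,ds=d$. This set is convex, lies in the positive quadrant, and is preserved by increasing either coordinate. By \eqref{eq:V}, the infimum of $\lambda a'+\mu b'$ over $\Omega$ is $C_\pm(F_{\lambda,\mu})$.

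A point outside the closure of $\Omega$ is strictly separated from it by a linear function with nonnegative coefficients. After a small perturbation, both coefficients are positive. So the stated inequalities put $(a,b)$ in the closure of $\Omega$. The compactness argument above then supplies the motion.
\end{proof}

\end{document}
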